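\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Def}[Theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\T}{\mathbf T}
\newcommand{\pid}{\mathfrak p}
\newcommand{\qid}{\mathfrak q}
\newcommand{\rid}{\mathfrak r}
\newcommand{\mgot}{\mathfrak m}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
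\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{Specialization of $p$-adic fundamental lines\\[4pt]
\large A sharp control theorem, and counter-examples in every rank $n\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fundamental line of an arbitrary $p$-adic family of Galois representations commutes with every specialization at which certain pairs of local Euler polynomials are coprime. Pure points of any weight have this property, so all the auxiliary hypotheses of Fouquet's control theorem can be dropped. The condition is locally optimal, and we compute the error term when it fails. We then prove that the failure predicted by Fouquet does occur. Over any number field, let $\rhobar$ be an absolutely irreducible residual representation of rank at least two which is not totally even. Then the points at which the control theorem fails for some family are Zariski-dense in the characteristic zero deformation space of $\rhobar$. We obtain related results for Hida families of $\GL_2$ and of definite unitary groups, and we show that Fouquet's numerical candidate is a counter-example.
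\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $p$ is an odd prime. In \cite{Fou}, O.~Fouquet proved that the fundamental line of a $p$-adic family of Galois representations commutes with specialization at pure points, under several hypotheses on the family. He also gave reasons to believe that it does not commute with all specializations of characteristic zero. The aim of this article is to give the first statement its optimal form and to prove the second.

\subsection{Fundamental lines and Euler polynomials}
A \emph{coefficient ring} is a finite product of complete local noetherian rings with finite residue fields of characteristic $p$. Let $F$ be a number field and let $\{v|p\}\subset\Sigma\subset\Sigma_0$ be finite sets of finite places. A \emph{family} is a finite free module $T$ over a coefficient ring $\Lambda$ with a continuous action of $G_{F,\Sigma_0}$. Following K.~Kato \cite{Kat}, its fundamental line is
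\begin{equation}\label{EqLine}
\Delta_\Sigma(T)=\Det^{-1}_\Lambda\RG(\Ocal_F[1/\Sigma],T)\otimes\bigotimes_{\sigma:F\hookrightarrow\mathbb C}\Det_\Lambda^{-1}T(-1)^+
\end{equation}
when the complex is perfect. We extend the definition to all families in section \ref{SecLines}. A \emph{specialization} is a continuous morphism $\psi:\Lambda\to\Lambda'$ of coefficient rings, and we put $T_\psi=T\otimes_\Lambda\Lambda'$. The control problem asks whether base change induces an isomorphism
\begin{equation}\label{EqNatural}
\Delta_\Sigma(T)\otimes_{\Lambda,\psi}\Lambda'\longrightarrow\Delta_\Sigma(T_\psi).
\end{equation}

The answer depends on two polynomials. For $v\nmid p$ and a representation $V$ of $G_{F_v}$ over a field, put
\[
P^0_v(V,X)=\det(1-X\Fr_v|V^{I_v}),\qquad P^1_v(V,X)=\det(1-X\Fr_v|V_{I_v}(-1)).
\]
For a family over a domain, the same notation refers to the generic fibre.

\begin{Def}
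The representation $V$ is \emph{separated} at $v$ if $P^0_v(V,X)$ and $P^1_v(V,X)$ are coprime.
\end{Def}

\subsection{Statement of results}
\subsubsection{Separated points}
\begin{Theo}\label{TheoA}
Let $T$ be any family over any coefficient ring $\Lambda$. Let $\psi:\Lambda\to\Lambda'$ be a specialization with values in a domain, of any characteristic. Put $\pid=\ker\psi$ and $V_\psi=T_\psi\otimes\Frac\Lambda'$.
\begin{enumerate}
\item Suppose that $V_\psi$ is separated at all $v\in\Sigma_0\setminus\Sigma$. Then $\RG(\Ocal_F[1/\Sigma],T)_\pid$ is a perfect complex which specializes to $\RG(\Ocal_F[1/\Sigma],V_\psi)$, and \eqref{EqNatural} is an isomorphism.
\item Suppose that $\Lambda$ and $\Lambda'$ are normal domains. Then the \emph{defect}
\[
D_v(X)=P_v^0(V_\psi,X)/\psi(P^0_v(T,X))
\]
lies in $\Lambda'[X]$ and divides both $P_v^0(V_\psi,X)$ and $P^1_v(V_\psi,X)$. If $P^0_v(V_\psi,1)\neq0$ for all $v\in\Sigma_0\setminus\Sigma$, then \eqref{EqNatural} is injective with cokernel $\Lambda'/\prod_{v\in\Sigma_0\setminus\Sigma}D_v(1)$.
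\item Conversely, let $V$ be a Frobenius-semisimple $p$-adic representation of $G_{F_v}$. After a finite extension of scalars, every common divisor of $P^0_v(V,X)$ and $P^1_v(V,X)$ with constant term $1$ is the defect of a one-parameter family of $G_{F_v}$-representations through $V$.
\end{enumerate}
\end{Theo}

Theorems 1.1 and 4.3 of \cite{Fou} prove that \eqref{EqNatural} is an isomorphism under the following hypotheses: $\Lambda$ and $\Lambda'$ are domains of characteristic zero, the residual representation is absolutely irreducible, the $P_v^0(T,X)$ have coefficients in $\Lambda$, and a pure specialization of non-zero weight factors through $\psi$. The last hypothesis implies that $V_\psi$ is separated, and theorem \ref{TheoA} requires none of the others.

\begin{Cor}\label{CorA}
For every family and every $\Sigma$, the map \eqref{EqNatural} is an isomorphism at every pure point, of any weight. The same holds equivariantly for the Galois group of any finite abelian extension of $F$ unramified outside $\Sigma_0$.
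\end{Cor}

This applies to an entire Hecke algebra or deformation ring, even one that is reducible or non-reduced.

\subsubsection{Degenerate points}
A \emph{point} of $\Lambda$ will mean a closed point of $\Spec\Lambda[1/p]$, so points have characteristic zero.

\begin{Def}
Let $T$ be a family over a domain and let $v\nmid p$. A point $x$ is \emph{degenerate} at $v$ if $T$ is ramified at $v$ while $T_x$ is not. It is a \emph{break point} at $v$ if moreover all the eigenvalues of $\Fr_v$ on $T_x$ are congruent to $1$ and different from $1$.
\end{Def}

At a break point, $D_v$ has positive degree and $D_v(1)$ is a non-zero non-unit. By theorem \ref{TheoA}(2), the map \eqref{EqNatural} for $\Sigma=\Sigma_0\setminus\{v\}$ is therefore \emph{injective but not surjective}. This is true at every point of the normalization above $x$.

Let $\rhobar:G_{F,S}\to\GL_n(k)$ be absolutely irreducible, where $k$ is a finite field of characteristic $p$ and $S\supset\{v|p\}$ is finite. Let $R_S$ be its universal deformation ring. We say that $\rhobar$ is \emph{totally even} if $F$ is totally real and all complex conjugations act by scalars. In \cite[\S1.2.2]{Fou}, it is suggested that if $\rhobar$ is automorphic and $n\geq2$, then degenerate points exist for infinitely many sets of ramification. The next theorem requires neither automorphy nor any hypothesis on the size of the image.

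\begin{Theo}\label{TheoB}
Suppose that $n\geq2$ and that $\rhobar$ is not totally even. Then every non-empty open subset of $\Spec R_S[1/p]$ contains a point $x$ with the following property: for some finite $\Sigma_0\supset S$ and some $v\in\Sigma_0\setminus S$, the point $x$ is a break point at $v$ of an irreducible component of $\Spec R_{\Sigma_0}$. If $R_S[1/p]\neq0$, the places $v$ which occur in this way have positive lower density.
\end{Theo}

The hypothesis at infinity should be necessary. For totally even $\rhobar$, the dimension formula expected since \cite{Maz} says that each component of characteristic zero consists of the cyclotomic twists of one representation, and such a family has no degenerate point.

The next two theorems concern Hecke algebras. We call a Hida family \emph{Steinberg} at $\ell$ if inertia at $\ell$ has infinite image.

\begin{Theo}\label{TheoC}
Let $\I$ be any Hida family of cusp forms for $\GL_2/\Q$.
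\begin{enumerate}
\item For $\ell$ in a set of primes of positive lower density, $\I$ meets a family which is Steinberg at $\ell$ at a point of characteristic zero. Infinitely many points of $\I$ arise in this way. If $\rhobar$ is irreducible, they can be chosen to be break points of the Steinberg families.
\item Suppose that $\rhobar$ remains absolutely irreducible over every quadratic field. Then, for $\ell$ outside a set of density zero, such a meeting point exists if and only if $T_\ell^2\equiv(1+\ell)^2\langle\ell\rangle$ modulo $\mgot_\I$.
\end{enumerate}
\end{Theo}

Part 1 makes \cite[Theorem 1.3]{Fou} unconditional. For the candidate proposed there, with $p=5$ and tame levels $52$ and $364$, we find that the cokernel of \eqref{EqNatural} is $\Z/25\Z$.

\begin{Theo}\label{TheoD}
Let $\mathbf G$ be a totally definite unitary group in $n\geq2$ variables attached to a CM extension $F/F^+$, as in \cite[\S3.2.3]{Fou}. Let $\mgot$ be a maximal ideal of its ordinary Hecke algebra, of sufficiently small tame level, such that $\rhobar=\rhobar_\mgot$ is absolutely irreducible. Suppose that $p>n$ and that $p$ divides the order of $\rhobar(G_F)$.

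Then, for $v$ in a set of split places of positive lower density, the ordinary Hecke algebra at $\mgot$ with Iwahori level at $v$ has an irreducible component with a point which is degenerate at $v$. It is a break point for all but at most $n$ Tate twists of this family.
\end{Theo}

\paragraph{Relation with earlier work}
The control theorem of \cite{Fou} rests on J.~P.~Saha's purity theorem \cite{Sah}; see also \cite{FS}. We replace it by lemma \ref{LemMinimal}. Separation is weaker than the genericity condition which governs the smoothness of local deformation rings in \cite{All}. The trivialization used in section \ref{SecLines} is the one commonly used to compare different sets $\Sigma$, as in \cite{BF,FK}.

On the negative side, the closest work is that of J.~Newton \cite{New1,New2}. Answering a question of A.~Paulin, he proved that a point of a quaternionic eigenvariety which satisfies the level-raising equation lies on a Steinberg family, with some Eisenstein exceptions. He also found individual examples in Hida families by computation; compare \cite[\S5.3]{EPW}. R.~Zhao \cite{Zha} studies the analogous criterion for $U(3)$ and notes the difficulty of producing examples there. What is new here is that such points exist in general.

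Lemma \ref{LemIhara} is the argument of K.~Ribet \cite{Rib}, whose $\Lambda$-adic form goes back to A.~Wiles \cite{Wil}. Theorem \ref{TheoB} uses auxiliary primes in the spirit of R.~Ramakrishna \cite{Ram}, and M.~Kisin's presentations of global deformation rings over local ones \cite{Kis1}. Theorem \ref{TheoD} uses R.~Taylor's congruence between types \cite{Tay}. It uses neither patching nor Ihara's lemma for unitary groups, for which see \cite{Yan} in the banal case.

\paragraph{Scope}
As in \cite{Fou}, the application to motives presupposes their purity, and we prove nothing about the Weight-Monodromy Conjecture. Our counter-examples concern \cite[Conjecture 2.12(iii)]{Fou}, which is Fouquet's reading of \cite[Conjecture 3.2.2(i)]{Kat} when $\Sigma$ omits a ramified place. They have no bearing on the case $\Sigma=\Sigma_0$ considered in \cite{FK}. We have not removed the two hypotheses on $p$ in theorem \ref{TheoD}, nor the exceptional set in theorem \ref{TheoC}(2).

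\paragraph{Notations}
We write $q_v$ for the order of the residue field at $v$, $\Fr_v$ for the geometric Frobenius, $\phi_v$ for a lift of it, and $\chi$ for the cyclotomic character. Thus $\chi(\Fr_v)=q_v^{-1}$. Densities are natural densities. We use freely that coefficient rings are compact, that their ideals are closed, and that $\Lambda[1/p]$ is a Jacobson ring. The integral closure of a coefficient domain in a finite extension of its fraction field is again a coefficient domain.

\section{The fundamental line of an arbitrary family}\label{SecLines}
\subsection{Cohomology of inertia}
Let $v\nmid p$ and $q=q_v$. Let $I'_v$ be the kernel of the tame character $I_v\to\Z_p$, and let $\tau\in I_v$ lift a generator. Then $\phi_v^{-1}\tau\phi_v\equiv\tau^q$ modulo $I'_v$. As $I_v'$ has order prime to $p$, the module $T'=T^{I_v'}$ is a direct summand of $T$ whose formation commutes with base change. Consider the complex
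\[
C_v(T)=[\,T'\xrightarrow{\ \tau-1\ }T'\,]
\]
in degrees $0$ and $1$. The automorphisms $\varphi_0=\phi_v$ and $\varphi_1=\phi_v(1+\tau+\dots+\tau^{q-1})$ of its two terms define an automorphism of $C_v(T)$. For every $\Lambda$-algebra $A$, there are Frobenius-equivariant identifications
\[
H^0(C_v(T)\otimes A)=(T\otimes A)^{I_v},\qquad H^1(C_v(T)\otimes A)=(T\otimes A)_{I_v}(-1).
\]

Let $U(T)\subset\Spec\Lambda$ be the open set on which $H^1(C_v(T))$ is locally free for all $v\in\Sigma_0\setminus\Sigma$. Over $U(T)$, these complexes are locally split. Hence $T^{I_v}$ is locally free there and commutes with every base change.

\subsection{Definition and comparisons}
Let $j$ be the inclusion of $\Spec\Ocal_F[1/\Sigma_0]$ in $\Spec\Ocal_F[1/\Sigma]$. The complex in \eqref{EqLine} is the cohomology of $j_*T$. There are exact triangles
\begin{gather}
\RG(\Ocal_F[1/\Sigma],j_!T)\to\RG(\Ocal_F[1/\Sigma_0],T)\to\bigoplus_{v\in\Sigma_0\setminus\Sigma}\RG(F_v,T),\label{EqTriOne}\\
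\RG(\Ocal_F[1/\Sigma],j_!T)\to\RG(\Ocal_F[1/\Sigma],T)\to\bigoplus_{v\in\Sigma_0\setminus\Sigma}[\,T^{I_v}\xrightarrow{1-\Fr_v}T^{I_v}\,].\label{EqTriTwo}
\end{gather}
The last two terms of \eqref{EqTriOne} are perfect and commute with all specializations \cite[\S1.6]{FK}, so the same holds for the first. Let $\Delta_\Sigma^!(T)$ be given by formula \eqref{EqLine} with $j_!T$ in place of $j_*T$. This invertible module commutes with all specializations.

By \eqref{EqTriTwo}, the complex $\RG(\Ocal_F[1/\Sigma],T)$ is perfect over $U(T)$. So formula \eqref{EqLine} defines a line bundle $\Dcal_\Sigma(T)$ on $U(T)$. The determinant of a complex $[M\to M]$ is $\Det M\otimes\Det^{-1}M$, which is trivialized by the identity of $M$. Applied to the last term of \eqref{EqTriTwo}, this gives an isomorphism
\[
\theta_T:\Delta^!_\Sigma(T)|_{U(T)}\xrightarrow{\ \sim\ }\Dcal_\Sigma(T).
\]

\begin{Def}
The fundamental line $\Delta_\Sigma(T)$ is the extension of $\Dcal_\Sigma(T)$ to $\Spec\Lambda$ defined by the pair $(\Delta_\Sigma^!(T),\theta_T)$.
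\end{Def}

If $U(T)$ contains the associated primes of $\Lambda$, for instance if $\Lambda$ is reduced, this is a lattice in the fibre of $\Dcal_\Sigma(T)$ over the total ring of fractions. It agrees with the earlier definitions, as we now check.

Suppose first that each $T^{I_v}$ has finite projective dimension, as is the case over a discrete valuation ring. Then \eqref{EqTriTwo} is a triangle of perfect complexes and $\theta_T$ is defined on all of $\Spec\Lambda$. So $\Delta_\Sigma(T)$ is Kato's line \eqref{EqLine}.

Suppose next that $\Lambda$ is a domain and that $E(T)=\prod_{v\in\Sigma_0\setminus\Sigma}P_v^0(T,1)$ is non-zero. The last term of \eqref{EqTriTwo} is then generically acyclic, which gives a second identification of the generic fibres of $\Delta_\Sigma^!(T)$ and $\Dcal_\Sigma(T)$. Let $f$ be an automorphism of a vector space $M$ and $e$ a basis of $\Det M$. The bases of $\Det^{-1}[M\xrightarrow{f}M]$ given by the identity and by acyclicity are $e^{-1}\otimes e$ and $\det(f)\,e^{-1}\otimes e$. Under the second identification we therefore have
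\begin{equation}\label{EqEuler}
\Delta_\Sigma(T)=E(T)^{-1}\Delta_\Sigma^!(T).
\end{equation}
When the Euler factors lie in $\Lambda$, this is \cite[Definition 2.10]{Fou}. There, as in the proof of \cite[Proposition 2.8]{Fou}, the quotient of $\Lambda$ by an Euler factor stands for a complex in degrees $0$ and $1$.

\subsection{The natural map}\label{SubNatural}
The map \eqref{EqNatural} is the determinant of the base change morphism
\begin{equation}\label{EqBC}
\RG(\Ocal_F[1/\Sigma],T)\otimes^{\mathrm L}_\Lambda K'\longrightarrow\RG(\Ocal_F[1/\Sigma],T_\psi)\otimes_{\Lambda'}K',
\end{equation}
where $K'$ is the total ring of fractions of $\Lambda'$. A priori it takes values in $\Delta_\Sigma(T_\psi)\otimes K'$. We use it in two situations, in each of which \eqref{EqTriTwo} shows that \eqref{EqBC} is an isomorphism of perfect complexes.
\begin{enumerate}
\item[(a)] The image of $\Spec K'$ lies in $U(T)$.
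\item[(b)] The rings $\Lambda$ and $\Lambda'$ are domains, the $P_v^0(T,X)$ lie in $\Lambda[X]$, and $\psi(E(T))E(T_\psi)\neq0$.
\end{enumerate}
Case (b) is the setting of \cite{Fou}. In that case, $1-\Fr_v$ is invertible on $(T^{I_v})_{\ker\psi}$ by the Cayley--Hamilton theorem, and also on $T_\psi^{I_v}\otimes K'$. So the natural map is induced, through \eqref{EqEuler}, by the base change isomorphism of $\Delta^!_\Sigma$.

\section{The control theorem}
\subsection{Control at separated points}
\begin{Lem}\label{LemMinimal}
Let $A$ be a local ring with residue field $\kappa$. Let $C$ be a complex of finite free $A$-modules in degrees $0$ and $1$, with an endomorphism $\varphi$. Suppose that the characteristic polynomials of $\varphi$ on $H^0(C\otimes\kappa)$ and $H^1(C\otimes\kappa)$ are coprime. Then $C$ is homotopy equivalent to a complex of free modules with zero differential.
\end{Lem}
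\begin{proof}
Splitting off a contractible summand and transporting $\varphi$, we may assume that the differential $d$ vanishes modulo $\mgot_A$. Then $H^i(C\otimes\kappa)=C^i\otimes\kappa$. Let $f$ be the characteristic polynomial of $\varphi_0=\varphi|C^0$, and put $\varphi_1=\varphi|C^1$. Then $f(\varphi_1)\,d=d\,f(\varphi_0)=0$. By hypothesis $f(\varphi_1)$ is invertible modulo $\mgot_A$, hence invertible. So $d=0$.
\end{proof}

Call a prime $\pid$ of $\Lambda$ separated if $T\otimes\kappa(\pid)$ is separated at all $v\in\Sigma_0\setminus\Sigma$. The following statement contains theorem \ref{TheoA}(1).

\begin{Theo}\label{TheoControl}
The separated primes form an open subset of $U(T)$. If every associated prime of $\Lambda'$ lies over a separated prime of $\Lambda$, then \eqref{EqBC} and \eqref{EqNatural} are isomorphisms.
\end{Theo}
\begin{proof}
Lemma \ref{LemMinimal}, applied to $C_v(T)_\pid$, shows that a separated prime $\pid$ lies in $U(T)$. Over $U(T)$ the two cohomology modules of $C_v(T)$ are locally free and commute with base change. The resultant of the two characteristic polynomials of Frobenius is thus a regular function on $U(T)$, and separation at $v$ is its non-vanishing. This proves the first claim.

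For the second, we are in case (a) of \S\ref{SubNatural}. Base change to $K'$ is an isomorphism between the triangles \eqref{EqTriTwo} for $T$ and for $T_\psi$. On each local term it is the same isomorphism in degrees $0$ and $1$. Hence it carries $\theta_T$ to $\theta_{T_\psi}$. Under these identifications, \eqref{EqNatural} is the isomorphism $\Delta^!_\Sigma(T)\otimes\Lambda'\simeq\Delta^!_\Sigma(T_\psi)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{CorA}]
Let $V$ be pure of weight $w$ at $v$, with monodromy operator $N$. The weights of $\ker N$ are at most $w$ and those of $\coker N$ are at least $w$. So the weights of $V^{I_v}$ are at most $w$, and those of $V_{I_v}(-1)$ are at least $w+2$. Hence $V$ is separated. For a finite abelian Galois group $G$, apply theorem \ref{TheoControl} to $T\otimes\Lambda[G]$ and $\Lambda[G]\to\Lambda'[G]$. The relevant fibres are twists of $V$ by characters of finite order, and are still pure.
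\end{proof}

\paragraph{Remarks:}
(i) If the residual representation is separated, then $U(T)=\Spec\Lambda$. Control then holds for all specializations, including those with values in artinian rings.

(ii) A common eigenvalue gives, after extending scalars, a non-zero $G_{F_v}$-map
\[
V(-1)\to V_{I_v}(-1)\to V^{I_v}\subset V.
\]
So $V$ is separated as soon as $H^0(F_v,\ad V(1))=0$. This condition makes no reference to weights.

\subsection{The defect}
\begin{proof}[Proof of theorem \ref{TheoA}(2)]
The reciprocal roots of $P^i_v(T,X)$ are eigenvalues of $\varphi_i$, hence are integral over $\Lambda$. As $\Lambda$ is normal, $P_v^i(T,X)\in\Lambda[X]$. The same applies to $T_\psi$.

Let $\mathcal V$ be a valuation ring of $\Frac\Lambda$ dominating $\Lambda_\pid$. The image of $\tau-1$ on $T'\otimes\mathcal V$ is finitely generated and torsion-free, hence free. So the kernel is a direct summand. Its reduction is a Frobenius-stable subspace of the inertia invariants over the residue field of $\mathcal V$, which is an extension of $\kappa(\pid)$. Therefore $\psi(P^0_v(T,X))$ divides $P_v^0(V_\psi,X)$. The quotient $D_v$ lies in $\Lambda'[X]$ because the divisor has constant term $1$.

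In every fibre, the quotient $P_v^0/P_v^1$ equals $\det(1-X\varphi_0)/\det(1-X\varphi_1)$, so it commutes with $\psi$. This gives $P_v^1(V_\psi,X)=D_v(X)\,\psi(P_v^1(T,X))$.

Finally, $E(T_\psi)=\psi(E(T))\prod_vD_v(1)$. If this is non-zero, we are in case (b) of \S\ref{SubNatural}. By \eqref{EqEuler}, the image of \eqref{EqNatural} is
\[
\psi(E(T))^{-1}\Delta^!_\Sigma(T_\psi)=\prod_vD_v(1)\cdot\Delta_\Sigma(T_\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{TheoA}(3)]
Let $(r,N)$ be the Weil--Deligne representation of $V$. After extending scalars, $V^{r(I_v)}$ has a basis of Frobenius eigenvectors arranged in strings $e_1\mapsto\dots\mapsto e_m\mapsto0$ under $N$, where each step divides the eigenvalue by $q$. The reciprocal roots of $P^0_v$ are the eigenvalues of the last vectors of the strings. Those of $P_v^1$ are $q$ times the eigenvalues of the first vectors.

Let $D$ be a common divisor. For each reciprocal root $\lambda$ of $D$, counted with multiplicity, choose a last vector with eigenvalue $\lambda$ and a first vector with eigenvalue $\lambda/q$. We can do so without using a last vector twice or a first vector twice. Let $N'$ send each chosen last vector to the corresponding first vector. Let it kill the other basis vectors and the $r(I_v)$-stable complement of $V^{r(I_v)}$.

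Then $(r,N+p^atN')$ is a family of Weil--Deligne representations in the variable $t$. Let $T_0\subset V$ be a stable lattice. For large $a$, the associated representation of $G_{F_v}$ preserves $T_0[[t]]$. For $t\neq0$ the strings are concatenated, and the kernel of monodromy loses exactly the chosen last vectors. So the defect at $t=0$ is $D$.
\end{proof}

\section{Existence of break points}
\subsection{The level-raising equation}
Let $\rho$ be an $n$-dimensional representation of a global Galois group. If $\rho(g)$ has eigenvalues $\alpha_1,\dots,\alpha_n$, put
\[
L_g=\prod_{i\neq j}\bigl(\alpha_i-\chi(g)\alpha_j\bigr),\qquad L_v=L_{\phi_v}.
\]
This is a polynomial in $\chi(g)$ and in the coefficients of the characteristic polynomial of $\rho(g)$. In characteristic zero, $L_v$ vanishes exactly when two eigenvalues of $\phi_v$ have ratio $q_v$. This is the case whenever the monodromy operator at $v$ is non-zero.

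It is easy to make $L_v$ a non-unit. The difficulty is that its zero locus may lie in characteristic $p$.

\begin{Lem}\label{LemLimit}
Let $B$ be a normal coefficient domain and let $0\neq f\in B$. Let $a_m\in B$ be a sequence of units of $B[1/f]$ which converges to $a\neq0$. Then $a_mB=aB$ for large $m$.
\end{Lem}
\begin{proof}
Let $\rid$ be one of the finitely many height one primes containing $f$, and let $e$ be the order of $a$ at $\rid$. The symbolic power $\rid^{(e+1)}$ is closed and does not contain $a$. So it does not contain $a_m$ for large $m$. By normality, $a=a_mb_m$ with $b_m\in B$ for large $m$. Every limit point $b$ of $(b_m)$ satisfies $a=ab$, so equals $1$. By compactness $b_m\to1$, and $b_m$ is eventually a unit.
\end{proof}

\begin{Prop}\label{PropDivisor}
Let $A$ be a coefficient domain of characteristic zero. Let $\rho:G_{F,S}\to\GL_n(\Frac A)$ be absolutely irreducible, with characteristic polynomials which lie in $A[X]$ and vary continuously. Suppose that, modulo some prime $\qid\ni p$, some $\rho(g)$ has two eigenvalues whose ratio is not a root of unity.

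Let $0\neq f\in A$. Let $H$ be an open subgroup on which $\chi\equiv1\bmod p$ and $\det(X-\rho)\equiv(X-1)^n\bmod\mgot_A$. Then the set
\[
\Omega=\{g\in H:\ L_g\neq0,\text{ and }L_g(x)=0\text{ for some point $x$ of $A$ with }f(x)\neq0\}
\]
is open and non-empty.
\end{Prop}
\begin{proof}
The second condition defining $\Omega$ says that $L_g$ is not a unit of $A[1/pf]$. Lemma \ref{LemLimit}, applied to the normalization of $A$, shows that a non-zero limit of such units is again one. As $G_{F,S}$ is metrizable, $\Omega$ is open.

\emph{Step 1: for each $m\geq1$, the closed set $\{g:L_{g^m}=0\}$ has empty interior.} Let $\Gcal\subset\PGL_n\times\mathbb G_m$ be the Zariski closure of the image of $(\rho,\chi)$, over an algebraic closure of $\Frac A$. Its Lie algebra is a subrepresentation of $\ad^0\rho\oplus\mathbf 1$. It surjects onto $\mathbf 1$ because $\chi$ has infinite order. Now $\ad^0\rho$ is semisimple, and has no invariants by Schur's lemma. So the Lie algebra contains $0\oplus\mathbf 1$, and $\Gcal$ contains $1\times\mathbb G_m$.

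The Zariski closure of a coset of an open subgroup is a union of components of $\Gcal$, so it is stable under $1\times\mathbb G_m$. If $L_{g^m}$ vanished on such a coset, then $\prod_{i\neq j}(\alpha_i^m-z^m\alpha_j^m)$ would vanish for all $z$. This is absurd.

\emph{Step 2: choice of an element.} The $h\in H$ whose eigenvalues modulo $\qid$ are not all equal form an open set. It is non-empty, as it contains a power of the element given in the hypothesis. By Baire's theorem, it contains an $h$ such that $L_{h^m}\neq0$ for all $m\geq1$.

Let $B$ be the integral closure of $A$ in a splitting field of the characteristic polynomial of $\rho(h)$, and let $\qid'$ be a prime of $B$ above $\qid$. Choose eigenvalues $\alpha_i\not\equiv\alpha_j\bmod\qid'$ and put $w=\alpha_i/(\chi(h)\alpha_j)$. Then $w\in1+\mgot_B$ and $w\not\equiv1\bmod\qid'$.

\emph{Step 3: some power of $h$ lies in $\Omega$.} Put
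\[
c_m=1+w^{p^m}+w^{2p^m}+\dots+w^{(p-1)p^m}.
\]
These are the values at $w$ of distinct cyclotomic polynomials, so they are pairwise comaximal in $B[1/p]$. They converge to $p$. They do not lie in $\qid'$, because $c_m\equiv(w-1)^{(p-1)p^m}\bmod p$.

Suppose that all the $c_m$ are units of $B[1/pf]$. By lemma \ref{LemLimit}, $c_mB=pB\subset\qid'$ for large $m$, a contradiction. So some $c_m$ is not a unit of $B[1/pf]$. Put $g=h^{p^{m+1}}$. Then $c_m$ divides $w^{p^{m+1}}-1$, which divides $L_g$. So $L_g$ is not a unit of $A[1/pf]$. It is non-zero by step 2, hence $g\in\Omega$.
\end{proof}

\subsection{Universal deformation rings}
Let $\rhobar$ be as in theorem \ref{TheoB} and put $X_S=\Spec R_S[1/p]$. For a real place $v$, let $n_v^\pm$ be the multiplicities of the eigenvalues $\pm1$ of complex conjugation. Let $r_2$ be the number of complex places. The hypotheses of the theorem say that
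\[
\delta=r_2(n^2-1)+\sum_{v\text{ real}}2n_v^+n_v^-
\]
is positive. The next lemma shows that imposing $L_v=0$ does not lower the expected dimension, provided that ramification at $v$ is allowed.

\begin{Lem}\label{LemDimension}
Let $x$ be a point of $X_S$. Let $Q$ be a finite set of finite places outside $S$ such that $L_v(x)=0$ for all $v\in Q$. Let $Y_Q\subset X_{S\cup Q}$ be the locus where $L_v=0$ for all $v\in Q$, inside the fibre through $x$ of the determinant map. Then $\dim_xY_Q\geq\delta$.
\end{Lem}
\begin{proof}
Let $E$ be the residue field of $x$. Put $G=G_{F,S\cup Q}$, $M=\ad^0\rho_x$ and $d=n^2-1$. Let $B$ be the universal ring for lifts of $\rho_x$ to artinian local $E$-algebras, as a representation of $G$ with determinant $\det\rho_x$. Define $B_v$ in the same way for $G_{F_v}$, and put $B_Q=\widehat\bigotimes_{v\in Q}B_v$.

The completed local ring of $X_{S\cup Q}$ at $x$ is the universal deformation ring of $\rho_x$ \cite[\S2.3]{Kis2}. So $B/(L_v)_{v\in Q}$ is a power series ring in $d$ variables over $\widehat\Ocal_{Y_Q,x}$.

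\emph{A presentation of $B$.} We recall the argument of \cite[\S4.1]{Kis1} and \cite[\S2.2]{CHT}. Take the complexes of continuous cochains of $G$ and of the $G_{F_v}$, $v\in Q$, with values in $M$, and delete their terms of degree $0$. Let $C$ be the mapping fibre of the restriction map. There is an exact sequence
\begin{multline*}
0\to H^1(C)\to Z^1(G,M)\to\bigoplus_{v\in Q}Z^1(G_{F_v},M)\\
\to H^2(C)\to H^2(G,M)\to\bigoplus_{v\in Q}H^2(G_{F_v},M)\to0.
\end{multline*}
The last map is surjective by Poitou--Tate duality, since $Q$ omits the places above $p$.

The space $H^1(C)$ is the tangent space of $B$ relative to $B_Q$. The space $H^2(C)$ receives the obstructions to lifting a global representation along a small extension with prescribed local lifts. Indeed, a continuous set-theoretic lift with the right determinant defines a $2$-cocycle of $C$, through its failure to be a homomorphism and its differences with the local lifts. Hence $B\simeq B_Q[[y_1,\dots,y_a]]/(f_1,\dots,f_b)$, where $a=\dim H^1(C)$ and $b=\dim H^2(C)$.

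By Tate's Euler characteristic formulas, $\dim Z^1-\dim H^2$ equals $d+\delta$ for $G$ and equals $d$ for each $G_{F_v}$. Therefore
\begin{equation}\label{EqCount}
\dim B/(L_v)_{v\in Q}\ \geq\ d+\delta+\sum_{v\in Q}\bigl(\dim B_v/(L_v)-d\bigr).
\end{equation}

\emph{The local rings.} It remains to show that $\dim B_v/(L_v)\geq d$. Put $\Phi_0=\rho_x(\Fr_v)$. Consider the $E$-scheme of pairs of matrices $(\Phi,N)$ with
\[
\det\Phi=\det\Phi_0,\qquad N\Phi=q_v\Phi N.
\]
It is cut out by $n^2$ equations in a smooth variety of dimension $2n^2-1$, so its components have dimension at least $d$. Since $L_v(x)=0$, it contains a point $(\Phi_0,N_0)$ with $N_0\neq0$. Let $Z$ be a reduced irreducible component containing the line $\{(\Phi_0,zN_0)\}$. On $Z$, the matrix $N$ is nilpotent and generically non-zero, so $L_v$ vanishes.

Setting $\phi_v\mapsto\Phi$ and $\tau\mapsto\exp N$ defines a morphism $B_v/(L_v)\to\widehat\Ocal_{Z,(\Phi_0,0)}$. It is surjective, as its image contains the entries of $\Phi$ and $N$. This gives the required bound, and the lemma follows from \eqref{EqCount}.
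\end{proof}

\begin{proof}[Proof of theorem \ref{TheoB}]
Let $\mathcal W\subset X_S$ be open and non-empty. Let $\mathcal N$ be any set of places of lower density zero. Put $H=\ker\rhobar\cap\ker(\chi\bmod p)$. Let $Y_0$ be a fibre of the determinant map over a closed point, chosen so as to meet $\mathcal W$. Let $Z_0$ be an irreducible component of $Y_0$ which meets $\mathcal W$.

\emph{Cutting down to a point.} Suppose that we have chosen places $v_1,\dots,v_i$ and an irreducible component $Z_i$ of
\[
Y_i=Y_0\cap\{L_{v_1}=\dots=L_{v_i}=0\}\subset X_S
\]
which meets $\mathcal W$. Suppose that $\dim Z_i>0$. Write $Z_i=\Spec A[1/p]$, where $A$ is a quotient domain of $R_S$ of dimension at least $2$. Let $\qid$ be a prime of $A$ minimal over $p$, so that $\dim A/\qid>0$.

We check the hypothesis of proposition \ref{PropDivisor}. The determinant has finite image modulo $\qid$. If all ratios of eigenvalues were roots of unity modulo $\qid$, then all traces in $A/\qid$ would be algebraic over $k$. They would then lie in $k$, since $A/\qid$ is a local domain with residue field $k$. But $R_S$ is topologically generated over $W(k)$ by traces \cite{Maz}. So we would have $A/\qid=k$, a contradiction.

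Choose $f\in R_S$ which is non-zero in $A$, and which vanishes on $X_S\setminus\mathcal W$ and on the other components of $Y_i$. By proposition \ref{PropDivisor} and Chebotarev's theorem, there is a place $v_{i+1}\notin S\cup\mathcal N$ with Frobenius in $H$ such that $L_{v_{i+1}}$ is non-zero in $A$ and vanishes at a point of $Z_i$ where $f\neq0$. Let $Z_{i+1}$ be a component of $Y_{i+1}$ through this point. It meets $\mathcal W$ and is strictly contained in $Z_i$.

The process therefore stops. It yields a set $Q=\{v_1,\dots,v_r\}$ and a point $x\in\mathcal W$ which is isolated in $Y_r=Y_Q\cap X_S$.

\emph{A ramified component.} By lemma \ref{LemDimension}, $Y_Q$ has an irreducible component of positive dimension through $x$. It cannot be contained in $X_S$, so its universal representation is ramified at some $v\in Q$. The same holds for any irreducible component of $\Spec R_{S\cup Q}$ containing it. The point $x$ of this component is degenerate at $v$. As $\Fr_v\in H$, the eigenvalues of $\rho_x(\Fr_v)$ are congruent to $1$.

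\emph{Avoiding the eigenvalue $1$.} For $j\in(p-1)\Z$, twisting by $\chi^j$ is an automorphism of $R_S$ and of $R_{S\cup Q}$ which preserves the properties just obtained. The twists of $x$ lie on the irreducible curve of cyclotomic twists of $x$, so all but finitely many of them lie in $\mathcal W$. At most $n$ of them have the eigenvalue $1$ at $v$. Any other twist in $\mathcal W$ is a break point at $v$.

Finally, $v\notin\mathcal N$. As $\mathcal N$ was arbitrary, the set of places which occur cannot have lower density zero.
\end{proof}

\subsection{Hida families for $\GL_2$}
Let $N$ be prime to $p$. Let $M_r$ be the ordinary part of $H_1(X_1(Np^r),\Z_p)$ and put $M=\varprojlim M_r$. Let $\T_N$ be the inverse limit of the algebras generated on $M_r$ by the $T_\ell$ and $\langle\ell\rangle$ for $\ell\nmid Np$. A Hida family $\I$ is a quotient of $\T_N$ by a minimal prime. We use the following facts from \cite{Hid,Wil}.
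\begin{itemize}
\item The ring $\T_N$ is finite and torsion-free over $\Z_p[[1+p\Z_p]]$, and $M$ is a finitely generated faithful $\T_N$-module.
\item If the diamond character of a point agrees with $z\mapsto z^{k-2}$ near $1$, for an integer $k\geq2$, then the point comes from a classical cusp form of weight $k$.
\item There is an absolutely irreducible representation $\rho$ over $\Frac\I$, defined over $\I$ if $\rhobar$ is irreducible. We normalize it by
\[
\det(X-\rho(\Fr_\ell))=X^2-\ell^{-1}T_\ell X+\ell^{-1}\langle\ell\rangle.
\]
On inertia at $p$ it is triangular, and the ratio of its two characters is $(\chi\langle\chi\rangle)^{\pm1}$.
\end{itemize}
In particular, this ratio has infinite order modulo any height one prime of $\I$ above $p$. We also have
\[
L_\ell=\ell^{-3}\bigl((1+\ell)^2\langle\ell\rangle-T_\ell^2\bigr).
\]
By Chebotarev's theorem, $\T_N$ is a quotient of $\T_{N\ell}$.

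\begin{Lem}\label{LemIhara}
Let $\ell\nmid Np$. A point $x$ of $\T_N$ lies on a component of $\Spec\T_{N\ell}$ which is Steinberg at $\ell$ if and only if $L_\ell(x)=0$. In that case, $1$ is not an eigenvalue of $\rho_x(\Fr_\ell)$.
\end{Lem}
\begin{proof}
The function $L_\ell$ vanishes on every Steinberg component, so the condition is necessary.

Let $M'_r$ be the analogue of $M_r$ for $\Gamma_1(Np^r)\cap\Gamma_0(\ell)$. The two degeneracy maps give $i_r:M_r^2\to M_r'$ and $j_r:M_r'\to M_r^2$. Ihara's lemma \cite[Theorem 4.1]{Rib} states that $i_r$ is injective with torsion-free cokernel and, dually, that $j_r$ is surjective. The composite $j_ri_r$ is given by a $2\times2$ matrix $\Theta$ over $\T_N$ which does not depend on $r$. Its determinant is $(1+\ell)^2-\langle\ell\rangle^{-1}T_\ell^2$.

Let $J\subset\T_{N\ell}$ be the ideal of the union of the Steinberg components. The $\ell$-new eigenforms in $M_r'$ have infinite inertia image at $\ell$, so they lie on such components. Hence $J$ kills $\coker(i_r)\otimes\Q_p$, and so kills $\coker(i_r)$. It then kills the quotient $M_r^2/\Theta M_r^2$ of $\coker(i_r)$. Passing to the limit, $J$ kills $M^2/\Theta M^2$.

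The fibre of $M$ at $x$ is non-zero by Nakayama's lemma. If $L_\ell(x)=0$, then $\Theta$ is singular at $x$, so the fibre of $M^2/\Theta M^2$ is non-zero too. Thus $J$ vanishes at $x$.

Suppose moreover that $1$ is an eigenvalue. The other eigenvalue is then $\ell^{\pm1}$, so $\langle\ell\rangle(x)\in\{1,\ell^2\}$. As $\ell$ generates an open subgroup of $\Z_p^\times$, the point $x$ is classical of weight $2$ or $4$. This contradicts Deligne's theorem that the two eigenvalues have the same complex absolute value.
\end{proof}

\begin{proof}[Proof of theorem \ref{TheoC}]
Proposition \ref{PropDivisor} applies to $A=\I$, because of the shape of inertia at $p$. Part 1 follows from Chebotarev's theorem and lemma \ref{LemIhara}. By the choice of $f$ we can avoid any finite set of points, so infinitely many points occur.

For part 2, let $\qid$ be one of the finitely many height one primes of $\I$ above $p$. Let $\Gcal\subset\PGL_2$ be the Zariski closure of the projective image $\Gamma$ of $\rho\bmod\qid$. Inertia at $p$ shows that $\dim\Gcal>0$. If $\Gcal\neq\PGL_2$, its identity component is solvable and fixes exactly one or two points of $\mathbb P^1$. Then $\rho\bmod\qid$ is absolutely reducible on a subgroup of index at most $2$, and so is $\rhobar$. This is excluded, so $\Gcal=\PGL_2$.

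We claim that the inverse image in $G_{\Q,Np}$ of a proper closed subvariety of $\PGL_2$ has Haar measure zero. Let $Z$ be an irreducible closed subvariety of minimal dimension whose inverse image has positive measure. Its $\Gamma$-translates all have the same measure, and distinct translates meet in measure zero. So there are only finitely many of them. As $\PGL_2$ is connected, the stabilizer of $Z$ is all of $\PGL_2$. Thus $Z=\PGL_2$, which proves the claim.

If $L_g\in\qid$, then $(1+c)^2\det\rho(g)\equiv c\,(\tr\rho(g))^2\bmod\qid$ for some $c\in\mathbb F_p^\times$. So these $g$ form a closed set of measure zero. By Chebotarev's theorem, for $\ell$ outside a set of density zero, $L_\ell$ lies in none of the primes $\qid$. For such an $\ell$, the element $L_\ell$ vanishes at a point of characteristic zero if and only if it is not a unit. We conclude by lemma \ref{LemIhara}.
\end{proof}

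\paragraph{Remark:} Part 2 is false for CM families. If $\ell\equiv-1\bmod p$ is inert in the CM field, then $T_\ell=0$. So $L_\ell$ lies in $\mgot_\I$ but is a unit of $\I[1/p]$. These primes have positive density.

\paragraph{An example:} Let $p=5$ and $\ell=7$. Consider the elliptic curves
\[
E_1:y^2=x^3-584x+5444,\qquad E_2:y^2=x^3+x-10,
\]
of conductors $364$ and $52$. It is shown in \cite[\S4.2]{Fou} that their Hida families $\I_1$ and $\I_2$ are both isomorphic to the weight algebra $\Z_5[[t]]$, and that they meet at a height one prime. The characteristic of this prime is left open there. We normalize $t$ so that weight $k$ corresponds to $t=6^{k-2}-1$.

Let $s\in\I_2$ be the square root of $\langle7\rangle$ which is congruent to $1$. Since $a_7(E_2)=-2$, the element $T_7+8s$ is a unit. So $L_7$ generates the same ideal as $g=T_7-8s$, and $g(0)=-10$.

The member of weight $6$ of $\I_2$ comes from a newform in $S_6(\Gamma_0(52))$ with $a_3\equiv a_3(E_2)=0\bmod5$. On this newspace \cite[52.6.a]{LMFDB}, the characteristic polynomial of $T_3$ is
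\[
(X+5)(X-17)(X^3-12X^2-813X+11232).
\]
So the newform is the one with $a_3=-5$, namely $q-5q^3-3q^5+53q^7+\cdots$. In weight $6$ we have $t=1295$ and $s=-49$. Hence $g(1295)=445$.

Since $445+10$ is not divisible by $25$, the linear coefficient of $g$ is a unit. So $g$ is a unit times $t-t_0$, with $t_0\in5\Z_5^\times$. \emph{The two families therefore meet in characteristic zero, at the $\Z_5$-point $t=t_0$.}

At this point the eigenvalues of $\Fr_7$ are $s$ and $s/7$. The inertia invariants of $\I_1$ account for $s/7$, so $D_7(1)=1-s(t_0)$. Now $s=(1+t)^c$ with $c=\log(7^4)/(8\log6)$, and $c$ has valuation $1$ because $7^4-1=2400$. Thus $D_7(1)$ has valuation $2$. For the family $\I_1$ and $\Sigma=\{2,5,13\}$, the cokernel of \eqref{EqNatural} at $t_0$ is $\Z/25\Z$.

\subsection{Definite unitary groups}
\subsubsection{Review of Hida theory}
We keep the hypotheses of theorem \ref{TheoD}. Let $\Ocal$ be the ring of integers of a large finite extension of $\Q_p$. Let $\zeta\in\Ocal$ be a primitive $p$-th root of unity and put $\pi=\zeta-1$. Let $W$ be the Iwasawa algebra over $\Ocal$ of a small torsion-free open subgroup of the diagonal torus at $p$. It is a power series ring over $\Ocal$.

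Let $M$ be the Pontryagin dual of the space of ordinary forms of infinite level at $p$ with coefficients in $\Ocal[1/p]/\Ocal$, localized at $\mgot$. Let $v$ be a split place outside the set $S$ of bad places, with $q_v\equiv1\bmod p$. Define $M'$ in the same way with Iwahori level at $v$. Define $M''$ with Iwahori level at $v$ and character $(1,\eta,\dots,\eta^{n-1})$, where $\eta$ is a character of order $p$ of the multiplicative group of the residue field. Let $\T,\T',\T''$ be the algebras generated on these modules by $W$ and the spherical Hecke operators at good split places.

We use the following results of D.~Geraghty \cite[\S\S2--3]{Ger}, together with the local-global compatibility theorem of \cite{Car}.
\begin{enumerate}
\item[(H1)] The modules $M,M',M''$ are finite free over $W$, and the three Hecke algebras are reduced. Since $\eta\equiv1\bmod\pi$, there is a Hecke-equivariant isomorphism $M''/\pi\simeq M'/\pi$.
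\item[(H2)] Each Hecke algebra carries a deformation $\rho$ of $\rhobar$ whose Frobenius polynomials are the Hecke polynomials. On an open subgroup of inertia at a place above $p$, its characteristic polynomial is $\prod_j(X-\psi_j)$. Up to inversion and $\Ocal$-valued characters, the $\psi_j$ are the $n$ tautological characters with values in $W^\times$.
\item[(H3)] Over $\T$, the representation $\rho$ is unramified at $v$. Over $\T'$, inertia at $v$ is unipotent. Over $\T''$, the characteristic polynomial of $\rho(\tau)$ is $\prod_{i=0}^{n-1}(X-\zeta^i)$ for a suitable choice of $\tau\in I_v$.
\item[(H4)] Classical points are dense in each component. A classical point of $\T'$ whose Galois representation is unramified at $v$ is a point of $\T$.
\end{enumerate}

Call a component of $\Spec\T'$ \emph{old} if it is unramified at $v$, and \emph{new} otherwise. By (H4), the old components are those of $\Spec\T$. The three Hecke algebras are quotients of $R=R_{S\cup\{v,v^c\}}\widehat\otimes W$. As $R$ is topologically generated over $W$ by traces of Frobenius elements at split places, the isomorphism in (H1) is $R$-linear.

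\subsubsection{Proof of theorem \ref{TheoD}}
\begin{Lem}\label{LemPlace}
There is a set of split places $v$ of positive lower density such that $q_v\equiv1\bmod p$, the matrix $\rhobar(\Fr_v)$ is unipotent and non-trivial, and $L_v$ lies in no prime of $\T$ minimal over $p$.
\end{Lem}
\begin{proof}
Choose $g_0\in G_{F,S}$ which generates a pro-$p$ group and such that $\rhobar(g_0)$ has order $p$. Then $\chi(g_0)\equiv1\bmod p$.

Let $\qid$ be a prime of $\T$ minimal over $p$, and let $\Gcal\subset\GL_n$ be the Zariski closure of the image of $\rho\bmod\qid$. As $\T$ is finite and torsion-free over $W$, we have $\qid\cap W=\mgot_\Ocal W$. By (H2), the $\psi_j\bmod\qid$ are therefore multiplicatively independent. So $\Gcal$ contains a maximal torus of $\GL_n$. By the conjugacy of maximal tori in $\Gcal^0$, the group $\Gcal/\Gcal^0$ is a subquotient of the symmetric group on $n$ letters. Since $p>n$, the image of $g_0$ lies in $\Gcal^0$.

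The discriminant of the characteristic polynomial does not vanish identically on $\Gcal^0$. Every non-empty open subset of the inverse image of $\Gcal^0$ has Zariski-dense image in $\Gcal^0$. So the discriminant is non-zero modulo $\qid$ on a dense open subset of a neighbourhood of $g_0$. Near $g_0$, the element $L_g$ is congruent modulo $p$ to the discriminant, up to sign.

We intersect over the finitely many $\qid$ and apply Chebotarev's theorem. The places of $F$ which are split over $F^+$ have density one.
\end{proof}

Fix such a $v$ and write $L=L_v\in R$. It suffices to show that an old component and a new component have a common point. Such a point is degenerate at $v$. Its Frobenius eigenvalues are congruent to $1$, and so is $q_v$, so it is a break point for all but at most $n$ Tate twists. Suppose, for a contradiction, that there is no such point.

\emph{The module $M'$ splits.} The element $L$ vanishes on the new components. A prime lying on both an old and a new component therefore contains $L$, and by assumption it contains $p$. By lemma \ref{LemPlace}, it does not lie over a height one prime of $W$.

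So the idempotent of $\T'\otimes_W\Frac W$ which cuts out the old components lies in $\T'_P$ for every height one prime $P$ of $W$. It then preserves $M'=\bigcap_PM'_P$. Thus $M'=M^{\old}\oplus M^{\new}$, where both summands are free over $W$ and $M^{\old}\neq0$. By (H1), we obtain a decomposition of $R$-modules
\[
M''/\pi=N\oplus N',\qquad N=M^{\old}/\pi\neq0,\qquad N'=M^{\new}/\pi.
\]
The element $L$ kills $N'$. It is injective on $N$, because the associated primes of the $\T$-module $N$ are minimal over $p$. The entries $t_{ij}\in R$ of $\rho(\tau)-1$ kill $N$.

\emph{Dividing inertia by $\pi$.} Each $Lt_{ij}$ kills $M''/\pi$. So the $u_{ij}=Lt_{ij}/\pi$ are well-defined endomorphisms of $M''$, which commute with each other and with $R$. By (H3), the matrix $u=(u_{ij})$ has characteristic polynomial
\[
\prod_{i=0}^{n-1}(X-La_i),\qquad a_i=\frac{\zeta^i-1}{\pi}\equiv i\bmod\pi.
\]
By (H3) and the Cayley--Hamilton theorem, $\rho(\tau)^p=1$ over $\T''$. The subgroup $I'_v$ acts trivially because $\rhobar$ is unramified at $v$. As $q_v\equiv1\bmod p$, the matrix $\rho(\tau)$ commutes with $\rho(\phi_v)$ over $\T''$. Hence so does $u$.

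Let $m\in M''$ lift an element of $N$. Then $t_{ij}m\in\pi M''$, so $u_{ij}m=L\cdot(t_{ij}m/\pi)$. This reduces to an element of $L(N\oplus N')=LN$. As $L$ is injective on $N$, we may define $R$-linear endomorphisms $\vartheta_{ij}=L^{-1}u_{ij}$ of $N$.

Cancelling powers of $L$, we see that the $\vartheta_{ij}$ commute with each other. For the same reason, the matrix $\vartheta=(\vartheta_{ij})$ commutes with $\rho(\phi_v)$ and has characteristic polynomial $\prod_i(X-a_i)$.

\emph{Conclusion.} The algebra generated on $N$ by $R$ and the $\vartheta_{ij}$ is commutative, non-zero and finite over $R$. Reduce it modulo a maximal ideal. The image of $\vartheta$ has the $n$ distinct eigenvalues $0,1,\dots,n-1$, and it commutes with $\rhobar(\Fr_v)$. So $\rhobar(\Fr_v)$ is semisimple. This contradicts the choice of $v$ and proves theorem \ref{TheoD}.\qed

\end{document}
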